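\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Prob}{\boldsymbol{P}}
\newcommand{\V}{\tilde{V}}

\begin{document}
\title{Peak Age of Information in Priority Queues\\ by Counting Last Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single server that processes $k$ Poisson streams of status updates under static non-preemptive priorities, with general service times. Xu and Gautam found the expected Peak Age of Information (PAoI) of every stream when buffers are infinite and each queue is served Last Come First Serve (LCFS). We give a short proof of their theorem. Between two consecutive chances for a stream to use the server, only its last arrival can lower the age, and this arrival is found by going back an exponential time. This gives the rate of age drops and the waiting time of the packets that cause them. The theorem follows because the age peaks telescope. The same argument gives the exact PAoI for buffers of size one, with any $k$ and any service time distributions.
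\end{abstract}

\section{Introduction}

A controller that acts on sensor readings needs those readings to be recent. When several sensors share a processor and alarms go ahead of routine reports, the freshness of a stream depends both on its priority and on the order in which its own updates are handled. Age of Information (AoI) \cite{kaul} is the usual measure of this freshness.

The age of a source at time $t$ is $t$ minus the latest release time among its completed packets. It drops exactly when the server completes a packet newer than all those of the same source completed before. Such a packet is called \emph{informative}. Let $A_{in}$ be the age of source $i$ just before its $n^{th}$ drop. The Peak Age of Information (PAoI), written $\E[A_i]$, is the almost sure long-run average of these peaks. It also equals $\lim_{n}\E[A_{in}]$. This agreement is usually assumed under the name of ergodicity, and we verify it in Lemma \ref{lem:limit}.

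Our model is that of Xu and Gautam \cite{xu}. There are $k$ classes, each with its own queue, and class 1 has the highest priority. Class $j$ packets are released by a Poisson process of rate $\lambda_j>0$. Their service times are positive and i.i.d., with finite mean $1/\mu_j$ and Laplace--Stieltjes transform (LST) $\psi_j$. All arrival processes and service times are independent. The server never interrupts a service and never idles while a packet waits. When free, it takes the newest packet in the non-empty queue of highest priority. The system starts empty, with all ages zero. We put $\rho_j=\lambda_j/\mu_j$ and $\rho=\sum_j\rho_j$. Our contributions are the following.
\begin{enumerate}
\item We give a simpler proof of the main theorem of \cite{xu}, the exact PAoI with infinite buffers under LCFS (Theorem 7 there, Theorem \ref{thm:main} below). It covers every $k$, every class and all service distributions with $\rho<1$. Its only age-specific calculation is the mean of a truncated exponential variable.
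\item We rewrite the formula in terms of the service time transforms and one scalar root (Corollary \ref{cor:root}).
\item We apply the same proof to buffers of size one and obtain the exact PAoI for general, class-dependent service times (Theorem \ref{thm:one}). For this system \cite{xu} has exact values under exponential service and bounds otherwise.
\end{enumerate}
Section \ref{sec:related} reviews earlier work. The proof of the main theorem is contained in Subsections \ref{sub:count} and \ref{sub:exact}. Section \ref{sec:one} treats buffers of size one, Section \ref{sec:num} works two examples, and Section \ref{sec:end} concludes.

\section{Related Work}\label{sec:related}

Kaul et al.\ \cite{kaul} computed the average AoI of elementary queues, and Costa et al.\ \cite{costa} introduced the peak age. Huang and Modiano \cite{huang} found the PAoI for several classes sharing one queue. Chen and Huang \cite{chen} treated the M/M/1 queue under LCFS with delivery errors. Inoue et al.\ \cite{inoue} obtained age distributions for a single class under non-preemptive LCFS, with and without discarding. In that setting only the last arrival during a service can be informative. They also recorded the relation between the mean peak, the mean delay and the rate of informative packets, which Dadlani et al.\ \cite{dadlani} recently used for parallel servers. Our Lemma \ref{lem:tel} is this relation. Age under other priority models is studied in \cite{yates,maatouk,vikhrova}.

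The closest work is \cite{xu}, which contains the only earlier proof of Theorem \ref{thm:main} that we know. That proof adds a virtual one-place buffer to each queue and splits a peak into four parts. It finds the mean occupied period of the buffer from Little's law and a calculation with Poisson order statistics. A second such calculation expresses the wait of an informative packet through the LST of the occupied period. A third finds the LST of the occupied time within a busy period, which is then evaluated by L'Hospital's rule and converted from an average over busy periods to an average over peaks. Xu et al.\ \cite{vacation} carried this buffer-state method over to vacation and polling systems.

We keep one ingredient of that proof, the division of busy time into delay busy periods. It comes from classical priority queueing \cite{conway,kella}, and the transforms of these periods appear in the statement of the theorem. Our observation is that counting the last arrival in each period supplies both inputs of Lemma \ref{lem:tel}. The virtual buffer and all the calculations listed above can then be omitted.

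Priority systems with single buffers have also been analyzed for classical performance measures \cite{takenaka,takine}. The recursion in Section \ref{sec:one} is of the standard busy period kind, and its first step appears in \cite{xu}. We claim only its use to obtain the PAoI.

\section{Infinite Buffer Size}\label{sec:inf}

In this section $\rho<1$. The \emph{rate} of a quantity means the almost sure limit of its total over $[0,t]$ divided by $t$. We use the following textbook facts about a work-conserving M/G/1 queue \cite{asmussen}. Busy periods have finite mean, the server is idle a fraction $\pi_0=1-\rho$ of the time, and class $j$ packets enter service at rate $\lambda_j$. Since Poisson arrivals see time averages \cite{wolff}, class $j$ packets that find the system empty have rate $\lambda_j\pi_0$. The server's choices do not use service times, so we may draw each one when its service begins.

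\subsection{Counting Informative Packets}\label{sub:count}

Fix a class $i$. Its PAoI is determined by two rates.

\begin{lem}\label{lem:tel}
Suppose that informative class $i$ packets are released at rate $\gamma_i>0$, and that their waiting times, each counted at its packet's release, accumulate at rate $w_i$. Then
\begin{equation}
\E[A_i]=\frac{1}{\mu_i}+\frac{1+w_i}{\gamma_i}.\label{eq:tel}
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $r_n$, $G_n$ and $P_n$ be the release time, waiting time and service time of the $n^{th}$ informative packet, with $r_0=0$. Then $A_{in}=(r_n-r_{n-1})+G_n+P_n$, so
\[
\frac1N\sum_{n=1}^N A_{in}=\frac{r_N}{N}\Big(1+\frac{1}{r_N}\sum_{n=1}^N G_n\Big)+\frac1N\sum_{n=1}^N P_n .
\]
Whether a packet is informative is settled before its service time is drawn, so the $P_n$ are i.i.d.\ with mean $1/\mu_i$. Let $N\to\infty$ and use $r_N/N\to1/\gamma_i$.
\end{IEEEproof}

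Call the classes $j<i$ \emph{high}. Cut the server's busy time at every service completion that leaves no high packet waiting, and call the pieces \emph{blocks}. A \emph{$j$-block} is a block whose first packet has class $j$. An arrival is \emph{inside} a block if it occurs strictly between the endpoints.

\begin{lem}\label{lem:block}
\begin{enumerate}
\item[(a)] A class $i$ packet is informative if and only if it finds the system empty or is the last class $i$ arrival inside a block. In the first case it does not wait. In the second it waits until the block ends.
\item[(b)] The $j$-blocks start at rate $\nu_j$, where $\nu_j=\lambda_j\pi_0$ for $j<i$ and $\nu_j=\lambda_j$ for $j\ge i$.
\item[(c)] Successive $j$-blocks, together with the class $i$ arrivals inside them, are i.i.d. Given the length $V_j$ of such a block, these arrivals form a Poisson process of rate $\lambda_i$.
\end{enumerate}
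\end{lem}
\begin{IEEEproof}
No high packet is waiting at either end of a block, and every service in the block after the first is of a high packet.

(a) A packet that finds the system empty is served at once. Almost surely every other class $i$ packet arrives inside a block and is still waiting when that block ends. The server then takes the newest of them, which is informative and overtakes the others.

(b) Every packet of class $j\ge i$ opens a block. A high packet opens one exactly when it finds the system empty.

(c) A block starts at a stopping time. Its length is determined by its first service time and by the subsequent high arrivals and their service times. These are independent of the past and of the subsequent class $i$ arrivals, and each block ends by the time the next one starts.
\end{IEEEproof}

Now read the class $i$ arrivals \emph{backward} from the end of a $j$-block. By (c), the distance to the first one encountered behaves as an exponential variable $X$ of rate $\lambda_i$, independent of $V_j$, and there is none if $X\ge V_j$. By (a), the arrivals inside the block therefore include one informative packet, with waiting time $X$, if $X<V_j$, and none otherwise. Write $\V_j$ for the LST of $V_j$, and note that
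\[
\int_0^v x\,\lambda_ie^{-\lambda_ix}\,dx=\frac{1-e^{-\lambda_iv}-\lambda_ive^{-\lambda_iv}}{\lambda_i}.
\]
Part (b) and the strong law of large numbers for each type of block give
\begin{align}
\gamma_i&=\lambda_i\pi_0+\sum_{j=1}^k\nu_j\Prob(X<V_j)
=\lambda_i\pi_0+\sum_{j=1}^k\nu_j\big(1-\V_j(\lambda_i)\big),\label{eq:gamma}\\
w_i&=\sum_{j=1}^k\nu_j\E\big[X\mathbf{1}_{\{X<V_j\}}\big]
=\frac{1}{\lambda_i}\sum_{j=1}^k\nu_j\big(1-\V_j(\lambda_i)+\lambda_i\V_j'(\lambda_i)\big).\label{eq:w}
\end{align}
The block in progress at time $t$ does not affect these limits, because each total lies between the sum over finished blocks and the sum over started blocks. Equations (\ref{eq:tel})--(\ref{eq:w}) give the PAoI. It remains to put them in the notation of \cite{xu}.

\subsection{Exact Analysis for M/G/1 Type Queues with LCFS}\label{sub:exact}

Let the subscript $ai$ refer to the classes $j<i$ and the subscript $bi$ to the classes $j\ge i$. Thus
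\[
\lambda_{ai}=\sum_{j<i}\lambda_j,\quad
\rho_{ai}=\sum_{j<i}\rho_j,\quad
\E[P_{ai}]=\frac{\rho_{ai}}{\lambda_{ai}},\quad
\psi_{ai}=\sum_{j<i}\frac{\lambda_j}{\lambda_{ai}}\psi_j,\quad
\V_{ai}=\sum_{j<i}\frac{\lambda_j}{\lambda_{ai}}\V_j,
\]
and likewise for $bi$. When $i=1$, all terms with subscript $ai$ are omitted.

The transforms follow from the usual branching argument. The length of a block does not depend on the order in which its high packets are served. So we may take the high arrivals of the first service one at a time, and clear each together with all the high work that arrives meanwhile. These clearing times are independent with LST $\V_{ai}$. If the first service lasts $u$, their number is Poisson with mean $\lambda_{ai}u$. Hence
\begin{equation}
\V_j(s)=\psi_j\big(s+\lambda_{ai}-\lambda_{ai}\V_{ai}(s)\big),\label{eq:Vj}
\end{equation}
and averaging over $j$ gives
\begin{equation}
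\V_{ai}(s)=\psi_{ai}\big(s+\lambda_{ai}-\lambda_{ai}\V_{ai}(s)\big),\qquad
\V_{bi}(s)=\psi_{bi}\big(s+\lambda_{ai}-\lambda_{ai}\V_{ai}(s)\big).\label{eq:Vab}
\end{equation}
These equations determine both transforms, since $z\mapsto\psi_{ai}(s+\lambda_{ai}-\lambda_{ai}z)$ is a contraction of $[0,1]$ with constant $\rho_{ai}<1$.

\begin{thm}[Xu and Gautam \cite{xu}]\label{thm:main}
If $\rho<1$, the PAoI of queue $i$ with infinite buffers under LCFS is
\begin{align*}
\E[A_i]=\frac{1}{\mu_i}+\frac{1}{\lambda_i(1-p_i)}
-\frac{1}{\lambda_i^2(1-p_i)}\Big[&\hat\lambda_{ai}\big(-\lambda_i\V_{ai}'(\lambda_i)+\V_{ai}(\lambda_i)-1\big)\\
&+\lambda_{bi}\big(-\lambda_i\V_{bi}'(\lambda_i)+\V_{bi}(\lambda_i)-1\big)\Big],
\end{align*}
where $\V_{ai}$ and $\V_{bi}$ are given by (\ref{eq:Vab}), and
\begin{align*}
p_i&=\hat\lambda_{ai}\Big(\frac{\E[P_{ai}]}{1-\rho_{ai}}-\frac{1-\V_{ai}(\lambda_i)}{\lambda_i}\Big)
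+\lambda_{bi}\Big(\frac{\E[P_{bi}]}{1-\rho_{ai}}-\frac{1-\V_{bi}(\lambda_i)}{\lambda_i}\Big),\\
\hat\lambda_{ai}&=\Big(\rho-\lambda_{bi}\frac{\E[P_{bi}]}{1-\rho_{ai}}\Big)\Big/\frac{\E[P_{ai}]}{1-\rho_{ai}}.
\end{align*}
\end{thm}
\begin{IEEEproof}
We have $\hat\lambda_{ai}\E[P_{ai}]=\rho(1-\rho_{ai})-\rho_{bi}=\rho_{ai}\pi_0$, so $\hat\lambda_{ai}=\lambda_{ai}\pi_0$. Thus, for all $s$,
\[
\hat\lambda_{ai}\big(1-\V_{ai}(s)\big)+\lambda_{bi}\big(1-\V_{bi}(s)\big)=\sum_j\nu_j\big(1-\V_j(s)\big).
\]
The two terms of $p_i$ that contain mean service times add up to $\rho$. So (\ref{eq:gamma}) gives $\lambda_i(1-p_i)=\gamma_i$, and (\ref{eq:w}) shows that the square bracket equals $-\lambda_iw_i$. The asserted formula is therefore (\ref{eq:tel}).
\end{IEEEproof}

\subsection{Discussion of the Formula and of the Metric PAoI}

Substituting (\ref{eq:gamma}) into (\ref{eq:w}) turns (\ref{eq:tel}) into
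\begin{equation}
\E[A_i]=\frac{1}{\mu_i}+\frac{1}{\lambda_i}+\frac{1-\pi_0+\sum_j\nu_j\V_j'(\lambda_i)}{\gamma_i}.\label{eq:short}
\end{equation}
From this form the busy period transforms can be eliminated.

\begin{cor}\label{cor:root}
Let $\theta$ be the unique positive root of $\theta=\lambda_i+\sum_{j<i}\lambda_j(1-\psi_j(\theta))$. Then
\[
\E[A_i]=\frac{1}{\mu_i}+\frac{1}{\lambda_i}
+\frac{\rho+\sum_{j=1}^k\lambda_j\psi_j'(\theta)}
{\big[1+\sum_{j<i}\lambda_j\psi_j'(\theta)\big]\big[(1-\rho)\theta+\sum_{j\ge i}\lambda_j(1-\psi_j(\theta))\big]}.
\]
\end{cor}
\begin{IEEEproof}
By (\ref{eq:Vj}), $\theta=\lambda_i+\lambda_{ai}-\lambda_{ai}\V_{ai}(\lambda_i)$ is a root. It is unique because the right side of the root equation has Lipschitz constant $\rho_{ai}<1$. Let $d\ge1-\rho_{ai}$ be the first bracket in the denominator. Equation (\ref{eq:Vj}) and its derivative give $\V_j(\lambda_i)=\psi_j(\theta)$ and $\V_j'(\lambda_i)=\psi_j'(\theta)/d$. So the second bracket is $\gamma_i$, and $d$ times the numerator in (\ref{eq:short}) is $\rho d+\sum_j\nu_j\psi_j'(\theta)=\rho+\sum_j\lambda_j\psi_j'(\theta)$.
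\end{IEEEproof}

For a single queue $\theta=\lambda$, and the last term is $(1/\mu+\psi'(\lambda))/(2-\rho-\psi(\lambda))$, in agreement with Corollary 8 of \cite{xu}. Finally, we check that the ergodicity assumed in \cite{xu} does hold.

\begin{lem}\label{lem:limit}
$\E[A_{in}]\to\E[A_i]$ as $n\to\infty$.
\end{lem}
\begin{IEEEproof}
Write $A_{in}=Y_n+P_n$ with $Y_n=r_n-r_{n-1}+G_n$, and recall that $\E[P_n]=1/\mu_i$. Call $n$ a renewal index if the $n^{th}$ informative packet finds the system empty. The sequence $(Y_n)$ regenerates after each such index. Every cycle, including the initial one, spans a geometric number of idle and busy periods. So its duration has finite mean, and by Wald's identity so does its number of arrivals. Since $G_n\le r_{n+1}-r_n$, the sum of the $Y_n$ over a cycle is at most twice its duration.

Let $Y_1',\dots,Y_\tau'$ be a typical cycle. As $\Prob(\tau=1)>0$, the discrete renewal theorem \cite[Ch.~XIII]{feller} says that the probability that $n$ is a renewal index tends to $1/\E[\tau]$. Conditioning on the last renewal index before $n$ and applying dominated convergence gives $\E[Y_n]\to\E[Y_1'+\dots+Y_\tau']/\E[\tau]$. By the strong law, this is also the long-run average of the $Y_n$.
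\end{IEEEproof}

\section{Queues with Buffer Size One}\label{sec:one}

Now let each queue hold at most one waiting packet, which a new arrival of the same class replaces. This is the system M/G/1/$1+\sum1^*$ of \cite{xu}, and no condition on $\rho$ is needed. Every served packet is informative, so $\gamma_j$ is the throughput of class $j$.

For $1\le i\le k+1$, let $V_{ij}$ be the length of a $j$-block when the high classes are $1,\dots,i-1$. Then $\V_{1j}=\psi_j$. A block of length $V_{i+1,j}$ begins with one of length $V_{ij}$. It ends there if no class $i$ packet has arrived. Otherwise a class $i$ packet enters service, leaving buffers $1,\dots,i$ empty, and the remainder is an independent copy of $V_{i+1,i}$. Hence
\[
\V_{i+1,j}(s)=\V_{ij}(s+\lambda_i)+\big(\V_{ij}(s)-\V_{ij}(s+\lambda_i)\big)\V_{i+1,i}(s).
\]
Taking $j=i$ gives $\V_{i+1,i}$, and substituting back gives the recursion
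\begin{equation}
\V_{i+1,j}(s)=\V_{ij}(s+\lambda_i)+\frac{\big(\V_{ij}(s)-\V_{ij}(s+\lambda_i)\big)\V_{ii}(s+\lambda_i)}{1-\V_{ii}(s)+\V_{ii}(s+\lambda_i)}.\label{eq:rec}
\end{equation}
In this description, each successive block of length $V_{ii}$ is the last with probability $\V_{ii}(\lambda_i)>0$. By Wald's identity and induction on $i$, all $V_{ij}$ have finite mean. The $V_{k+1,j}$ are the busy periods of the system, so the idle fraction $\pi_0>0$ and the throughputs $\gamma_j$ exist by regeneration.

\begin{thm}\label{thm:one}
With $\V_{ij}$ given by $\V_{1j}=\psi_j$ and (\ref{eq:rec}), define $x_k,x_{k-1},\dots,x_1$ in turn by
\begin{equation}
x_i\V_{ii}(\lambda_i)=\lambda_i+\sum_{j<i}\lambda_j\big(1-\V_{ij}(\lambda_i)\big)+\sum_{j>i}x_j\big(1-\V_{ij}(\lambda_i)\big).\label{eq:x}
\end{equation}
The PAoI of queue $i$ with buffers of size one is
\[
\E[A_i]=\frac{1}{\mu_i}+\frac{1}{\lambda_i}+\frac{1}{x_i}\Big[\sum_{j=1}^k\frac{x_j}{\mu_j}+\sum_{j<i}\lambda_j\V_{ij}'(\lambda_i)+\sum_{j\ge i}x_j\V_{ij}'(\lambda_i)\Big].
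\]
\end{thm}
\begin{IEEEproof}
Lemmas \ref{lem:tel}, \ref{lem:block} and \ref{lem:limit} hold with the same proofs, except that only served packets open blocks, so $\nu_j=\gamma_j$ for $j\ge i$. Hence (\ref{eq:gamma}) and (\ref{eq:short}) hold with $V_j=V_{ij}$. Dividing (\ref{eq:gamma}) by $\pi_0$ shows that the numbers $\gamma_j/\pi_0$ solve the triangular system (\ref{eq:x}), so $\gamma_j=\pi_0x_j$. Substitute this and the busy fraction $1-\pi_0=\sum_j\gamma_j/\mu_j$ into (\ref{eq:short}).
\end{IEEEproof}

\section{Numerical Study}\label{sec:num}

We illustrate the formulas with two exact calculations. Both have $k=2$ and exponential service times of mean one.

For infinite buffers take $\lambda_1=3/10$, $\lambda_2=2/5$ and $i=2$. Then $\theta=1/2$, $\V_j(\lambda_2)=2/3$ and $\V_j'(\lambda_2)=-20/39$. Equations (\ref{eq:gamma}) and (\ref{eq:w}) give $\gamma_2=17/60$ and $w_2=49/312$. Theorem \ref{thm:main} and Corollary \ref{cor:root} both give $\E[A_2]=2247/442$.

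For buffers of size one take $\lambda_1=\lambda_2=1$. Then $\V_{2j}(s)=(s+1)/(s^2+3s+1)$, so $x_2=4$ and $x_1=6$. Theorem \ref{thm:one} gives $\E[A_1]=13/4$ and $\E[A_2]=17/4$. As a check, this system is a Markov chain on the idle state and the four busy states with buffer contents $00,10,01,11$. Its stationary distribution is $(1,2,1,3,4)/11$. Its throughputs are $6/11$ and $4/11$, which equal $\pi_0x_1$ and $\pi_0x_2$.

\section{Concluding Remarks and Future Work}\label{sec:end}

We proved the LCFS formula of Xu and Gautam by counting the last arrival in each interval during which a class cannot start service. The same count handles buffers of size one, where it also determines the throughputs. In that case a direct evaluation of (\ref{eq:rec}) doubles the number of arguments at each priority level, and a more economical scheme for large $k$ would be useful. The telescoping step gives only the mean of the peaks. Their variance and the time-average AoI involve the gaps between informative packets in more detail, and we leave them for future work.

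\end{document}
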